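\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\darb}{\mathsf{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\cross}{cr}

\begin{document}
\title[Bianchi permutability via grading elements]{Bianchi
permutability in symmetric $R$-spaces via grading elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
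We give a short proof of the permutability theorem of Burstall,
Donaldson, Pedit and Pinkall for isothermic maps into symmetric
$R$-spaces.  Written in terms of grading elements, Darboux transforms
and cross-ratios both become linear relations with constant
coefficients, and the theorem follows from one differentiation.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}

Bianchi \cite{Bia} found that two Darboux transforms of an isothermic
surface have a further Darboux transform in common, and Demoulin
\cite{Dem} that corresponding points of the four surfaces lie on a
circle with constant cross-ratio.  Burstall--Donaldson--Pedit--Pinkall
\cite{BDPP} carried the transformation theory of isothermic surfaces
over to symmetric $R$-spaces.  The central result of their theory is
the following (all terms are defined below).

\begin{mainthm}[{\cite[Theorem~4.8]{BDPP}}]
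Let $f$ be an isothermic map into a self-dual symmetric $R$-space and
let $f_1,f_2$ be pointwise complementary Darboux transforms of $f$
with distinct parameters $m_1,m_2$.  Then some isothermic map $\hat f$
is at once a Darboux transform of $f_1$ with parameter $m_2$ and of
$f_2$ with parameter $m_1$, the four maps being pointwise concircular
with $\cross(f,f_1,\hat f,f_2)=m_2/m_1$.
\end{mainthm}

The proof in \cite{BDPP} builds two candidates for $\hat f$ and then
identifies them.  It has three ingredients.
\begin{description}
\item[Gauge theory] An isothermic map carries a closed $1$-form $\eta$
and so a pencil of flat connections $\D+t\eta$.  A gauge
transformation, rational in $t$, relates the pencils of a Darboux
pair.  This supplies the candidates.
\item[Circles] Three complementary points determine a copy of
$\mathfrak{sl}(2,\R)$, whose light-cone gives a circle with an
invariant projective structure \cite[\S4.1]{BDPP}.  This shows that
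the candidates agree as maps.
\item[Factorisation] An identity between products of the gauge
transformations \cite[Lemma~4.7]{BDPP} shows that their $1$-forms
agree too.  It also gives Bianchi's Cube Theorem.
\end{description}
The later treatments of the conformal sphere in
\cite[\S2.7]{Notes} and \cite[\S2]{BHMR} follow the same plan, with
the geometry of circles now classical, and the factorisation remains
the working tool in \cite{CPR}.  For spheres, there are also arguments
with Clifford algebras or quaternions (see \cite{Bur,CLO}), which
depend on those models.

\subsection*{Manifesto}

We shall prove the theorem with none of these ingredients.  Two
complementary points $\fp,\fq$ have a grading element $\xi_\fp^\fq$ in
the Lie algebra of symmetries, and we use it in two ways.  First, the
relation between an isothermic map $(f,\eta)$ and a Darboux transform
$(f_1,\eta_1)$ is just
\begin{equation}\tag{A}\label{eq:A}
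\D\xi_f^{f_1}=m_1(\eta_1-\eta).
\end{equation}
Second, $\fq\mapsto\xi_\fp^\fq$ is stereoprojection from $\fp$, so
that Demoulin's condition reads
\begin{equation}\tag{B}\label{eq:B}
\tfrac1{m_1}\xi_f^{f_1}+\tfrac1{m_2}\xi_{f_1}^{\hat f}
=\bigl(\tfrac1{m_1}-\tfrac1{m_2}\bigr)\xi_{f_2}^{f_1}.
\end{equation}
We define $\hat f$ and its $1$-form by a single formula, symmetric in
$f_1$ and $f_2$, so that there are no candidates to compare.  The
derivative of \eqref{eq:B} is then equation \eqref{eq:A} for the pair
$(f_1,\hat f)$, and this proves the theorem.

Both equations have antecedents.  They are the derivatives at $t=0$ of
the gauge relation and of the factorisation in \cite{BDPP}, where the
formula for the map $\hat f$ also appears, as the last step.  One
component of \eqref{eq:A} is the classical formula for the Christoffel
transform of a Darboux transform (see \cite[Theorem~3.3]{BHMR}).
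Equation \eqref{eq:B} is an invariant version of the three-leg form of
the cross-ratio equation \cite{ABS,BS}, and, for quadrics, the
quantities $\xi/m$ make up the closed discrete $1$-form of an
isothermic net \cite{BCHPR}.  The contribution of this note is to
prove \eqref{eq:A} and \eqref{eq:B} directly, in a few lines each, and
to show that they suffice.

\subsection*{Road-map}

The argument needs one lemma of linear algebra, in
\S\ref{sec:algebra}, and one of calculus, in \S\ref{sec:isothermic}.
The latter immediately gives the theorem on Darboux transforms
\cite[Theorem~3.10]{BDPP}.  The main theorem is proved in
\S\ref{sec:perm}.  With the same tools, we then obtain the Cube
Theorem \cite[Theorem~4.9]{BDPP} in \S\ref{sec:cube} and the
description of Darboux pairs as curved flats \cite[Theorem~5.8]{BDPP}
in \S\ref{sec:flats}.  The other topics of \cite{BDPP}, such as
Christoffel and $T$-transforms, dressing and dimension bounds, are not
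revisited.

Only definitions and notation are taken from \cite{BDPP}.  Of a
semisimple Lie algebra we use that its Killing form is nondegenerate,
its centre is zero and its derivations are inner.

\section{Algebraic preliminaries}\label{sec:algebra}

Fix a non-compact real semisimple Lie algebra $\fg$, with adjoint
group $G$, and write $\perp$ for polars with respect to the Killing
form.

\subsection{Grading elements}

A subalgebra $\fp$ of $\fg$ is \emph{parabolic of height one} if
$\fp^\perp$ is a non-zero abelian ideal of $\fp$.  No other heights
will occur, so we just say \emph{parabolic}.  Since $\fp^\perp$ is
abelian, invariance of the Killing form gives
$[\fg,\fp^\perp]\subset\fp$.

Parabolics $\fp,\fq$ are \emph{complementary} if
$\fg=\fp\oplus\fq^\perp=\fp^\perp\oplus\fq$.  In this case, $\fg$ is
the direct sum of
\[
\fg_{-1}=\fp^\perp,\qquad\fg_0=\fp\cap\fq,\qquad\fg_1=\fq^\perp,
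\]
with $\fp=\fg_{-1}\oplus\fg_0$ and $\fq=\fg_0\oplus\fg_1$.  As
$[\fp^\perp,\fq^\perp]\subset\fp\cap\fq$, this is a grading.  The
derivation equal to $j$ on $\fg_j$ is $\ad\xi_\fp^\fq$ for a unique
$\xi_\fp^\fq\in\fg_0$, the \emph{grading element}.  For
$s\in\R^\times$, let $\Gamma_\fp^\fq(s)$ be the automorphism equal to
$s^j$ on $\fg_j$.  Then
\[
\xi_\fq^\fp=-\xi_\fp^\fq,\qquad
\Gamma_\fq^\fp(s)=\Gamma_\fp^\fq(1/s),\qquad
g\,\xi_\fp^\fq=\xi_{g\fp}^{g\fq},
\]
for any automorphism $g$ of $\fg$.

\subsection{Stereoprojection}

Let $\Omega_\fp$ be the set of parabolics complementary to $\fp$.  Its
affine structure is well known (see Bertram--Neeb
\cite[Theorem~1.6 and Corollary~1.7]{BN} and, for the formula below,
\cite[\S4.1]{BDPP}).  Here is a quick proof.

\begin{lemm}\label{th:affine}
The map $\fq\mapsto\xi_\fp^\fq$ is a bijection of $\Omega_\fp$ onto a
coset of $\fp^\perp$ in $\fg$, and
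$\xi_\fp^{\exp(x)\fq}=\xi_\fp^\fq+x$, for all $x\in\fp^\perp$.
\end{lemm}
\begin{proof}
The map injects since $\fq$ is a sum of eigenspaces of
$\ad\xi_\fp^\fq$.  For $y\in\fp$, $\ad y$ preserves the flag
$0\subset\fp^\perp\subset\fp\subset\fg$, on whose successive quotients
$\ad\xi_\fp^\fq$ acts by $-1,0,1$.  Thus
$\trace(\ad\xi_\fp^\fq\circ\ad y)$ is independent of $\fq$, which puts
the image in a single coset of $\fp^\perp$.  Finally, $\exp(x)$ fixes
$\fp$ and sends $\xi_\fp^\fq$ to
$\xi_\fp^\fq+[x,\xi_\fp^\fq]=\xi_\fp^\fq+x$, so the whole coset is
attained.
\end{proof}

In these coordinates, $\Gamma_\fp^\fq(s)$ is a dilation of
$\Omega_\fq$ with centre $\fp$.  Indeed, it fixes $\fq$ and
$\xi_\fq^\fp$, and multiplies $\xi_\fq^\fr-\xi_\fq^\fp\in\fq^\perp$ by
$s$.  Hence, for $\fr,\fr'\in\Omega_\fq$,
\begin{equation}\label{eq:dilate}
\fr'=\Gamma_\fp^\fq(s)\fr\quad\Longleftrightarrow\quad
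\xi_\fq^{\fr'}=s\,\xi_\fq^\fr+(1-s)\,\xi_\fq^\fp.
\end{equation}

\subsection{Symmetric $R$-spaces and their circles}

A \emph{symmetric $R$-space} is a $G$-conjugacy class $M$ of
parabolics.  By Lemma~\ref{th:affine}, the complements of points of
$M$ form a single conjugacy class $M^*$.  One calls $M$
\emph{self-dual} when $M^*=M$.

Let $\fp_0,\fp_1,\fp_\infty$ be pairwise complementary points of a
self-dual $M$.  Write $\fp_1=\exp(x)\fp_0$ with
$x\in\fp_\infty^\perp$ and put $\fp_t=\exp(tx)\fp_0$, for $t\in\R$.

\begin{defn}[{\cite[\S4.1]{BDPP}}]\label{def:circle}
The points $\fp_t$, $t\in\R\cup\{\infty\}$, form the \emph{circle}
through $\fp_0,\fp_1,\fp_\infty$, and the \emph{cross-ratio} is given
by $\cross(\fp_1,\fp_\infty,\fp_t,\fp_0)=t$.
\end{defn}

By Lemma~\ref{th:affine}, $\xi_{\fp_\infty}^{\fp_t}$ is affine in $t$,
so that \eqref{eq:dilate} gives
\begin{equation}\label{eq:circle}
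\fp_t=\Gamma_{\fp_0}^{\fp_\infty}(t)\fp_1,\qquad t\in\R^\times.
\end{equation}
In particular, such $\fp_t$ are complementary to $\fp_0$ and
$\fp_\infty$.  Translating by $\exp(sx)$, we see that any two distinct
points of a circle are complementary.

\section{Isothermic maps}\label{sec:isothermic}

\subsection{Definitions}

Let $\Sigma$ be a connected manifold.  A smooth map $f:\Sigma\to M$ is
viewed as a subbundle of $\Sigma\times\fg$, and a $\fg$-valued
$1$-form $A$ gives a connection $\D+A$ on $\Sigma\times\fg$ via the
adjoint action.

\begin{defn}[{\cite[\S3]{BDPP}}]
A pair $(f,\eta)$ is \emph{isothermic} if $\eta$ is a closed
$\fg$-valued $1$-form with values in $f^\perp$.  A \emph{Darboux
transform} of $(f,\eta)$ with parameter $m\in\R^\times$, written
$\hat f=\darb_mf$, is a map $\hat f:\Sigma\to M^*$ that is pointwise
complementary to $f$ and parallel for $\D+m\eta$.
\end{defn}

It is convenient not to exclude $\eta=0$ at the outset.  Non-vanishing
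is dealt with in Remark~\ref{rem:gauge}.

\subsection{Differentiating the grading element}

Pointwise complementary maps $f,\hat f$ split $\Sigma\times\fg$ into
smooth subbundles $f^\perp$, $f\cap\hat f$ and $\hat f^\perp$.  We
denote the corresponding components of a form by $A_-$, $A_0$ and
$A_+$.

\begin{lemm}\label{th:parallel}
Let $\xi=\xi_f^{\hat f}$ and let $A$ be any $\fg$-valued $1$-form.
Then $(\D\xi)_0=0$ and
\begin{align*}
\text{$\hat f$ is $(\D+A)$-parallel}&\iff(\D\xi)_-=-A_-,\\
\text{$f$ is $(\D+A)$-parallel}&\iff(\D\xi)_+=A_+.
\end{align*}
\end{lemm}
\begin{proof}
Put $\nabla=\D+A$, so that $\nabla\xi=\D\xi+A_--A_+$.  For a section
$\sigma$ of $\fg_j$, differentiate $[\xi,\sigma]=j\sigma$ to get
\[
(j-\ad\xi)\nabla\sigma=[\nabla\xi,\sigma].
\]
The left side has no $\fg_j$-component, so $[(\D\xi)_0,\sigma]=0$.
Thus $(\D\xi)_0$ is central and therefore zero.

If $\hat f$ is parallel, then $(\nabla\xi)_-=0$ because $\xi$ is a
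section of $\hat f$.  Conversely, if $(\nabla\xi)_-=0$ and $j=0,1$,
the right side has values in $\hat f$.  Hence
$(j+1)(\nabla\sigma)_-=0$ and $\hat f$ is parallel.  Exchanging $f$
and $\hat f$ gives the second equivalence.
\end{proof}

\subsection{Darboux transforms}

Let $(f,\eta)$ be isothermic, let $m\in\R^\times$ and let $\hat f$ be
any map pointwise complementary to $f$.  Define a $1$-form $\hat\eta$
by
\begin{equation}\label{eq:darboux}
\tfrac1m\,\D\xi_f^{\hat f}=\hat\eta-\eta.
\end{equation}
Lemma~\ref{th:parallel}, with $A=m\eta$, says that $\hat\eta_0=0$ and
that $\hat f=\darb_mf$ exactly when $\hat\eta_-=0$.  Moreover,
$\hat\eta$ is closed, since it differs from $\eta$ by an exact form,
and \eqref{eq:darboux} is symmetric in $(f,\eta)$ and
$(\hat f,\hat\eta)$.  This proves:

\begin{thm}\label{th:darboux}
$\hat f=\darb_mf$ if and only if the form $\hat\eta$ defined by
\eqref{eq:darboux} has values in $\hat f^\perp$.  In that case,
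$(\hat f,\hat\eta)$ is isothermic and has $(f,\eta)$ as a Darboux
transform with parameter $m$.
\end{thm}

From now on, a Darboux transform carries this form and we write
$(\hat f,\hat\eta)=\darb_m(f,\eta)$.

\begin{rem}\label{rem:gauge}
The form $\hat\eta$ is the one used in \cite{BDPP}.  Indeed, by
\eqref{eq:darboux}, the connection $\cD=\D+m\eta+m\hat\eta$
annihilates $\xi_f^{\hat f}$ and so is fixed by each gauge
transformation $\Gamma_f^{\hat f}(s)$.  Since
$\D+t\eta=\cD-(m-t)\eta-m\hat\eta$, we have, for $t\neq m$,
\[
\Gamma_f^{\hat f}(1-\tfrac tm)\cdot(\D+t\eta)
=\cD-m\eta-(m-t)\hat\eta=\D+t\hat\eta.
\]
This is the remaining assertion of \cite[Theorem~3.10]{BDPP}, and it
determines $\hat\eta$.  We shall not need it.

Lemma~\ref{th:parallel}, with $A=0$, shows that $\hat\eta$ vanishes
identically if and only if $f$ is constant.  Thus, if isothermic maps
are required to have non-zero forms, as in \cite{BDPP}, the only case
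to be set aside is that of constant $f$.
\end{rem}

\section{Bianchi permutability}

In this section, $M$ is self-dual.

\subsection{The Permutability Theorem}\label{sec:perm}

Let $(f_i,\eta_i)=\darb_{m_i}(f,\eta)$, $i=1,2$, with $f_1,f_2$
pointwise complementary and $m_1\neq m_2$.  Apply one automorphism to
both $f$ and $\eta$:
\begin{equation}\label{eq:fourth}
(\hat f,\hat\eta):=\Gamma_{f_2}^{f_1}(m_2/m_1)\,(f,\eta).
\end{equation}
This formula is unchanged when the indices $1,2$ are exchanged.
Clearly, $\hat\eta$ has values in $\hat f^\perp$ and has the same
zeros as $\eta$.  By \eqref{eq:circle}, $\hat f$ lies on the circle
through $f,f_1,f_2$, is complementary to each of these, and
$\cross(f,f_1,\hat f,f_2)=m_2/m_1$.

Take components with respect to the pair $(f_2,f_1)$, so that $\eta_+$
has values in $f_1^\perp$ and $\eta_-$ in $f_2^\perp$.  Each $f_i$ is
$(\D+m_i\eta)$-parallel, so Lemma~\ref{th:parallel} gives
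$\D\xi_{f_2}^{f_1}=m_2\eta_+-m_1\eta_-$.  Therefore
\begin{equation}\label{eq:diagonal}
\hat\eta-\eta
=\bigl(\tfrac{m_2}{m_1}-1\bigr)\eta_+
+\bigl(\tfrac{m_1}{m_2}-1\bigr)\eta_-
=\bigl(\tfrac1{m_1}-\tfrac1{m_2}\bigr)\D\xi_{f_2}^{f_1}.
\end{equation}
On the other hand, \eqref{eq:dilate}, divided by $m_2$, reads
\begin{equation}\label{eq:face}
\tfrac1{m_2}\,\xi_{f_1}^{\hat f}
=\tfrac1{m_1}\,\xi_{f_1}^{f}
+\bigl(\tfrac1{m_1}-\tfrac1{m_2}\bigr)\xi_{f_2}^{f_1}.
\end{equation}
Differentiate this, using \eqref{eq:darboux} and \eqref{eq:diagonal}:
\[
\tfrac1{m_2}\,\D\xi_{f_1}^{\hat f}
=(\eta-\eta_1)+(\hat\eta-\eta)=\hat\eta-\eta_1.
\]
By Theorem~\ref{th:darboux},
$(\hat f,\hat\eta)=\darb_{m_2}(f_1,\eta_1)$.  Exchanging the indices
gives $(\hat f,\hat\eta)=\darb_{m_1}(f_2,\eta_2)$ as well.  We have
proved the main theorem, together with the agreement of the $1$-forms:

\begin{thm}\label{th:perm}
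Let $(f,\eta)$ be an isothermic map into a self-dual symmetric
$R$-space, with pointwise complementary Darboux transforms
$(f_i,\eta_i)=\darb_{m_i}(f,\eta)$, $m_1\neq m_2$.  Then
\eqref{eq:fourth} defines an isothermic map with
\[
(\hat f,\hat\eta)=\darb_{m_2}(f_1,\eta_1)=\darb_{m_1}(f_2,\eta_2).
\]
The four maps are pointwise concircular and
$\cross(f,f_1,\hat f,f_2)=m_2/m_1$.
\end{thm}

\subsection{The three-leg form of the cross-ratio}

For the Cube Theorem, we need to know that a cross-ratio can be read
off at any one of its four points.

\begin{lemm}\label{th:legs}
Let $\fq_1,\dots,\fq_4\in M$ be pairwise complementary and let
$a,b,c\in\R^\times$ have sum zero.  Define weights $w_{ij}=w_{ji}$ by
\[
w_{12}=w_{34}=a,\qquad w_{23}=w_{14}=b,\qquad w_{13}=w_{24}=c.
\]
Then each of the four equations
\begin{equation}\tag{$E_i$}
\sum_{j\neq i}w_{ij}\,\xi_{\fq_i}^{\fq_j}=0
\end{equation}
holds if and only if the points are concircular with
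$\cross(\fq_1,\fq_2,\fq_3,\fq_4)=-a/b$.
\end{lemm}
\begin{proof}
By \eqref{eq:dilate}, $(E_2)$ says that
$\fq_3=\Gamma_{\fq_4}^{\fq_2}(-a/b)\fq_1$, which is the condition on
the cross-ratio.  Likewise, $(E_4)$ says that
$\fq_3=\Gamma_{\fq_2}^{\fq_4}(-b/a)\fq_1$.  These two automorphisms
are equal, so $(E_2)$ and $(E_4)$ are equivalent.  Relabelling the
points only permutes $a,b,c$, so any two of the $(E_i)$ are
equivalent.
\end{proof}

\begin{rem}
This also shows that a circle $C$ and its projective structure do not
depend on the triple chosen in Definition~\ref{def:circle}.  Moving
$\fp_0,\fp_1$ within $C\setminus\{\fp_\infty\}$ preserves $C$ and
changes $t$ by an affine substitution.  By Lemma~\ref{th:legs}, with
$(a,b,c)=(t,-1,1-t)$, permuting the triple preserves $C$ and changes
$t$ by a linear fractional substitution.  Such moves connect any two
triples of distinct points of $C$.
\end{rem}

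\subsubsection{Example: Grassmannians}

Let $M$ be the Grassmannian of $n$-planes in $\R^{2n}$ and represent
the plane $\{(Xv,v):v\in\R^n\}$ by the matrix $X$.  The grading element
$\xi_X^Y$ acts by $-\frac12$ on the first plane and by $\frac12$ on
the second, so its lower left block is $(Y-X)^{-1}$.  That block of
$(E_i)$ is
\[
\sum_{j\neq i}w_{ij}(X_j-X_i)^{-1}=0,
\]
the three-leg form of the non-commutative cross-ratio equation of
Bobenko--Suris \cite[\S4.1]{BS}.

\subsection{The Cube Theorem}\label{sec:cube}

Adler--Suris \cite[Proposition~2]{AS} deduce the three-dimensional
consistency of a scalar equation from its three-leg form.  Thanks to
Lemma~\ref{th:legs}, their argument applies here.

Let $f_i=\darb_{m_i}f$, $i=1,2,3$, be pairwise complementary, with the
$m_i$ distinct, and put $n_i=1/m_i$.  Let $f_{ij}=f_{ji}$ be the maps
provided by Theorem~\ref{th:perm} and suppose that these are pairwise
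complementary too.  Define $f_{123}$ on the circle through
$f_1,f_2,f_3$ by
\begin{equation}\label{eq:eighth}
\cross(f_3,f_1,f_{123},f_2)=\frac{n_3-n_1}{n_3-n_2}
=\frac{1-m_3/m_1}{1-m_3/m_2}.
\end{equation}
Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$.
Lemma~\ref{th:legs}, with $(a,b,c)=(n_3-n_1,n_2-n_3,n_1-n_2)$, gives
\[
(n_j-n_k)\xi_{f_i}^{f_{123}}
=(n_j-n_i)\xi_{f_i}^{f_j}-(n_k-n_i)\xi_{f_i}^{f_k}.
\]
By \eqref{eq:face},
$(n_j-n_i)\xi_{f_i}^{f_j}=n_j\xi_{f_i}^{f_{ij}}-n_i\xi_{f_i}^f$, and
similarly with $k$ in place of $j$.  On substituting, the terms in $f$
cancel:
\[
(n_j-n_k)\xi_{f_i}^{f_{123}}
=n_j\xi_{f_i}^{f_{ij}}-n_k\xi_{f_i}^{f_{ik}}.
\]
Now Theorem~\ref{th:perm}, applied to $f_i$ and its transforms
$f_{ij},f_{ik}$, yields a map $h$ with
$\cross(f_i,f_{ij},h,f_{ik})=n_j/n_k$.  By Lemma~\ref{th:legs}, with
$(a,b,c)=(n_j,-n_k,n_k-n_j)$, the last display also holds with $h$ in
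place of $f_{123}$.  Hence $h=f_{123}$, by Lemma~\ref{th:affine}.
Thus $f_{123}=\darb_{m_k}f_{ij}=\darb_{m_j}f_{ik}$, and it receives
the same $1$-form from $f_{ij}$ as from $f_{ik}$.  Taking $i=1,2,3$ in
turn, we conclude:

\begin{thm}
Let $f_1,f_2,f_3$ be pairwise complementary Darboux transforms of an
isothermic map, with distinct parameters $m_1,m_2,m_3$, whose common
transforms $f_{12},f_{23},f_{13}$ are pairwise complementary.  Then a
single isothermic map $(f_{123},\eta_{123})$ equals
$\darb_{m_k}(f_{ij},\eta_{ij})$ whenever $\{i,j,k\}=\{1,2,3\}$.  It is
concircular with $f_1,f_2,f_3$, with the constant cross-ratio
\eqref{eq:eighth}.
\end{thm}

\section{Darboux pairs as curved flats}\label{sec:flats}

Finally, let $M$ be any symmetric $R$-space.  The grading element
identifies the symmetric space $Z\subset M\times M^*$ of complementary
pairs with an adjoint orbit.  Given $(f,\hat f):\Sigma\to Z$ with
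grading element $\xi$, the solder form of $Z$ pulls back to the unique
$1$-form $\cN$ with values in $f^\perp\oplus\hat f^\perp$ such that
$\D\xi=[\cN,\xi]$.  The map is a \emph{curved flat} \cite{FP} when
$[\cN\wedge\cN]=0$.

Fix $m\in\R^\times$.  By Lemma~\ref{th:parallel}, we may write
$\D\xi=m(\hat\eta-\eta)$, with $\eta,\hat\eta$ taking values in
$f^\perp,\hat f^\perp$, and $\eta$ is then the only $f^\perp$-valued
form for which $\hat f$ is $(\D+m\eta)$-parallel.  Thus $(f,\hat f)$
is a Darboux pair with parameter $m$ exactly when $\D\eta=0$.  Also,
$\cN=-m(\eta+\hat\eta)$, so that
$[\cN\wedge\cN]=2m^2[\eta\wedge\hat\eta]$.

The connection $\cD=\D-\cN$ annihilates $\xi$ and so preserves
$f^\perp$ and $\hat f^\perp$.  Since these are abelian and
$\D\eta=\D\hat\eta$, we have
\[
\D^\cD\eta=\D\eta+m[\eta\wedge\hat\eta]=\D^\cD\hat\eta.
\]
The left side has values in $f^\perp$ and the right side in
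$\hat f^\perp$, so the middle vanishes.  Hence $\D\eta=0$ if and only
if $[\cN\wedge\cN]=0$.  We arrive at the following result, due to
\cite{BHPP} for the $3$-sphere and to \cite{BDPP} in general:

\begin{thm}
The curved flats $\Sigma\to Z$ are precisely the Darboux pairs of
isothermic maps.
\end{thm}

\end{document}
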